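\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vphi}{\varphi}
\newcommand{\ub}{\overline u}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{On damped second-order gradient systems:\\ convergence without deforming the energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By integrating the equation
\[
u''(t)+\gamma u'(t)+\nabla G(u(t))=0
\]
over time intervals of length one, we obtain a short proof of the theorem of B\'egout, Bolte and Jendoubi: when $G$ is a KL function, bounded solutions have finite length and converge at a rate governed by a desingularizing function of $G$. The integrated equation shows that the tail integral of $(\|u'\|+\|\nabla G(u)\|)^2$ is dominated by the energy still to be dissipated. {\L}ojasiewicz's first-order argument then applies directly to this integral. No deformed energy, Hessian or angle condition is involved, and a locally Lipschitz gradient suffices. We also give an elementary proof, free of definability assumptions, of the square-root lower bound for desingularizing functions.
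\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{An overview of earlier proofs}

We are concerned with the long-time behavior of bounded solutions $u:\R_+\to\R^N$ of
\begin{equation}\label{eq}
u''(t)+\gamma u'(t)+\nabla G(u(t))=0,
\end{equation}
where $\gamma>0$ and the potential $G:\R^N\to\R$ has a locally Lipschitz gradient. This is the equation of a heavy ball with friction. Smoothness of $G$ does not force such solutions to converge \cite{AGR}. Haraux and Jendoubi proved convergence for analytic potentials \cite{HJ98} and later obtained rates \cite{HJ01}. B\'egout, Bolte and Jendoubi \cite[Theorem 4.1]{BBJ} treated $C^2$ potentials with the Kurdyka-{\L}ojasiewicz (KL) property, and expressed the rate through a scalar differential equation. Related results under general gradient inequalities are in \cite{CHJ,BCF,Ba}. Three notions are needed to compare the existing proofs with ours.

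\medskip\noindent
\textbf{The first-order argument.} Along a solution of $u'+\nabla G(u)=0$, the function $z=G(u)-\lim G(u)$ and the speed $p=\|u'\|$ satisfy $z'=-p^2$. The KL inequality reads $\vphi'(z)p\ge1$. Hence $p\le-(\vphi\circ z)'$, and the length is finite. This computation is due to {\L}ojasiewicz \cite{Lo84}, and to Kurdyka \cite{Ku} for general $\vphi$.

\medskip\noindent
\textbf{Deformed energies.} For \eqref{eq}, the energy $G(u)+\frac12\|u'\|^2$ has derivative $-\gamma\|u'\|^2$, which may vanish away from equilibria. The remedy of \cite{HJ98} is to add a term $\lambda\langle\nabla G(u),u'\rangle$. One differentiates the new function, chooses $\lambda$ small enough to absorb the Hessian and cross terms, and establishes a gradient inequality for it. In \cite{BBJ} this is followed by an angle condition and an abstract theory of quasi-gradient systems; see also \cite{BCF} and \cite[Chapter 9]{HJ15}. All the proofs known to us rely on some modified energy, including the one in \cite{BCL} for a proximal variant of \eqref{eq}. The most direct ones, such as the recent proof of \cite[Theorem 3.2]{WY} for analytic potentials, dispense with the angle condition but retain the deformation and its estimates.

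\medskip\noindent
\textbf{Tail integrals.} In the study of parabolic and asymptotically autonomous equations, integrability of a function $p$ is often deduced from an inequality between $\int_t^\infty p^2$ and a power of $p(t)$. We take the idea of working with such integrals from Simon \cite{Si}, Feireisl and Simondon \cite{FS}, and Huang and Tak\'a\v c \cite{HT}.

\subsection{Main results}

We prove the theorem of \cite{BBJ} without modifying the energy (Theorem~\ref{main}). Put $p=\|u'\|+\|\nabla G(u)\|$. The argument has two parts.
\begin{enumerate}
\item Integrating \eqref{eq} over $[t,t+1]$ bounds $p(t)$ by an average of speeds at times $\ge t$. So, for an explicit $\kappa>0$, the function $z(t)=\kappa\int_t^\infty p^2$ is at most half the energy dissipated after time $t$ (Lemma~\ref{tail}).
\item By definition $z'=-\kappa p^2$, and the bound on $z$ gives $\vphi'(z)p\ge\beta$ for a constant $\beta>0$. These are the two inputs of the first-order argument, which yields the length and the rate together.
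\end{enumerate}
The gain comes from the choice of $z$. Its rate of decrease is an identity, so there is no parameter to tune and no term to absorb. The gradient inequality is applied only to $G$, and $\nabla G$ is never differentiated. The complete proof consists of Lemma~\ref{tail} and Section~\ref{S:conv}, and uses only calculus.

The hypotheses are somewhat weaker than in \cite{BBJ}. The potential need not be $C^2$, the KL property is required at one cluster point only, and finite length requires no growth condition on $\vphi$. The rate in \cite[Theorem 4.1]{BBJ} has to be read with a suitable normalization of $\vphi$; Remark~\ref{norm} explains why.

Besides the tail integrals, we borrow the following. The worst-case equation, and the distinction between dominant potential energy and dominant kinetic energy, come from \cite{BBJ}. The trapping argument is {\L}ojasiewicz's. Lemma~\ref{tail} is an interpolation estimate in the spirit of the Landau-Kolmogorov inequalities, and time averages of \eqref{eq} are used to bound gradients in the complexity analysis of \cite{OMT}. Our contribution is the resulting route to the theorem.

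\medskip\noindent
\textbf{Notation.} We write $\|\cdot\|$ for the Euclidean norm, $B(x,r)$ for open balls, and $C^{1,1}_\loc$ for the class of differentiable functions on $\R^N$ with locally Lipschitz gradient. It contains $C^2(\R^N)$. Solutions of \eqref{eq} are of class $C^2$ on $\R_+$.

\medskip
Section~\ref{S:KL} contains the definitions and a lower bound for desingularizing functions. Section~\ref{S:tail} proves the tail estimate and Section~\ref{S:conv} the theorem. Section~\ref{S:cons} treats analytic and definable potentials.

\section{Structural facts on desingularizing functions}\label{S:KL}

\subsection{The KL property and the worst-case equation}

\begin{defi}[\textbf{KL property}]\label{defKL}
A differentiable function $G$ has the \emph{KL property} at $\ub$ if there are a ball $B=B(\ub,\eta)$, a number $r_0>0$ with $|G-G(\ub)|<r_0$ on $B$, and a concave function $\vphi\in C([0,r_0))\cap C^1((0,r_0))$ with $\vphi(0)=0$ and $\vphi'>0$, such that
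\begin{equation}\label{KL}
\vphi'\big(|G(x)-G(\ub)|\big)\,\|\nabla G(x)\|\ge1\qquad\text{for all }x\in B\text{ with }G(x)\ne G(\ub).
\end{equation}
We then say that $\vphi$ \emph{desingularizes} $G$ at $\ub$ on $B$. If this property holds at every point, $G$ is a \emph{KL function}.
\end{defi}

The theorem of \cite{BBJ} assumes the growth condition
\begin{equation}\label{sqrt}
\vphi'(s)\ge\frac{\beta}{\sqrt s}\qquad\text{for some }\beta>0\text{ and all small }s>0.
\end{equation}
If $\vphi$ desingularizes $G$, so do $K\vphi$ for $K\ge1$ and $s\mapsto\vphi(s)+\sqrt s$. The latter satisfies \eqref{sqrt}. Thus \emph{wherever $G$ has the KL property, some desingularizing function satisfies \eqref{sqrt}.}

Let $\psi=\vphi^{-1}$, with domain $[0,a)$. Its derivative $\psi'=1/(\vphi'\circ\psi)$ is continuous, positive and nondecreasing on $(0,a)$. The \emph{worst-case equation} of $\vphi$ is
\begin{equation}\label{worst}
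\nu'(t)+\psi'(\nu(t))=0,\qquad \nu(0)\in(0,a).
\end{equation}
Under \eqref{sqrt} we have $\vphi(s)\ge2\beta\sqrt s$ for small $s$, whence $\psi'(x)\le\sqrt{\psi(x)}/\beta\le x/(2\beta^2)$ for small $x$. The solutions of \eqref{worst} are then defined, positive and decreasing on all of $\R_+$.

\subsection{A lower bound without definability}

The next proposition is not used in the proof of the main theorem; it serves only in Corollary~\ref{cordef}. It shows that \eqref{sqrt} is automatic at critical points near which $G$ is not constant. This was proved in \cite[Proposition 2.8 and Lemma 2.9]{BBJ} under an additional condition on the critical level set, or for definable $C^2$ functions. As in the second of these results, we differentiate $\|\nabla G\|^2$ along a curve parametrized by the values of $G$. We use a gradient curve in place of a definable selection.

\begin{prop}[\textbf{Square-root lower bound}]\label{lower}
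Let $G\in C^{1,1}_\loc$, and let $\ub$ be a critical point such that $G$ is not constant on any neighborhood of $\ub$. Suppose that $\vphi$ desingularizes $G$ at $\ub$ on $B=B(\ub,\eta)$, and let $L$ be a Lipschitz constant of $\nabla G$ on $B$. Then $\vphi'(s)\ge1/\sqrt{2Ls}$ for every $s\in(0,r_0)$ with $\vphi(s)<\eta$.
\end{prop}

\begin{proof}
After adding a constant to $G$ and possibly changing its sign, we have $G(\ub)=0$ and points $x_n\to\ub$ with $s_n=G(x_n)>0$. Fix $s$ as in the statement, and take $n$ so large that $s_n<s$ and $\|x_n-\ub\|+\vphi(s)<\eta$. By \eqref{KL}, $\nabla G$ does not vanish on the open set $U=B\cap\{G>0\}$. Consider the maximal solution in $U$ of
\[
x'(r)=\frac{\nabla G(x(r))}{\|\nabla G(x(r))\|^2},\qquad x(s_n)=x_n.
\]
Then $G(x(r))=r$, and $\|x'(r)\|\le\vphi'(r)$ by \eqref{KL}. For $s_n\le r\le s$ the curve therefore stays in the compact subset $\overline{B}(x_n,\vphi(s))\cap\{G\ge s_n\}$ of $U$, so it exists on $[s_n,s]$. On this interval $\|\nabla G(x(r))\|^2$ is Lipschitz, with derivative at most $2L\|\nabla G(x(r))\|\,\|x'(r)\|=2L$ almost everywhere. Hence
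\[
\vphi'(s)^{-2}\le\|\nabla G(x(s))\|^2\le\|\nabla G(x_n)\|^2+2Ls.
\]
Let $n\to\infty$.
\end{proof}

\section{Damped second order systems: a tail estimate}\label{S:tail}

Let $G\in C^{1,1}_\loc$, let $u$ be a bounded solution of \eqref{eq}, and let $L$ be a Lipschitz constant of $\nabla G$ on a ball containing the trajectory. We write
\[
v=u',\qquad g=\nabla G(u),\qquad p=\|v\|+\|g\|,\qquad E=G(u)+\tfrac12\|v\|^2.
\]
The energy $E$ is bounded below and $E'=-\gamma\|v\|^2$. So $E$ has a finite limit $E_\infty$, and
\begin{equation}\label{diss}
\gamma\int_t^\infty\|v\|^2=E(t)-E_\infty .
\end{equation}

\begin{lem}[\textbf{Dissipation controls the force}]\label{tail}
Let $\kappa=\dfrac{\gamma}{2(3+\gamma+L)^2}$. For all $t\ge0$,
\begin{equation}\label{z}
z(t):=\kappa\int_t^\infty p^2\le\frac12\big(E(t)-E_\infty\big).
\end{equation}
\end{lem}

\begin{proof}
Integrating \eqref{eq} over $[t,t+1]$ gives
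\[
\int_0^1g(t+s)\,\d s=v(t)-v(t+1)-\gamma\int_0^1v(t+s)\,\d s .
\]
The left-hand side differs from $g(t)$ by at most $L$ times the length of $u$ on $[t,t+1]$. Therefore
\[
p(t)\le2\|v(t)\|+\|v(t+1)\|+(\gamma+L)\int_0^1\|v(t+s)\|\,\d s .
\]
For $s\ge0$, the translate $v(\cdot+s)$ has no larger norm in $L^2(T,\infty)$ than $v$. By Minkowski's inequality, $\|p\|_{L^2(T,\infty)}\le(3+\gamma+L)\|v\|_{L^2(T,\infty)}$ for every $T\ge0$. Square this and use \eqref{diss}.
\end{proof}

\section{Convergence results}\label{S:conv}

\begin{thm}[\textbf{Finite length and rate of convergence}]\label{main}
Let $G\in C^{1,1}_\loc$ and let $u$ be a bounded solution of \eqref{eq}. Assume that $G$ has the KL property at some cluster point $\ub$ of $u(t)$ as $t\to\infty$. (This holds whenever $G$ is a KL function.)
\begin{itemize}
\item[$(i)$] Both $u'$ and $u''$ belong to $L^1((0,\infty);\R^N)$, $u(t)$ converges to $\ub$, and $\nabla G(\ub)=0$.
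\item[$(ii)$] Let $\vphi$ be any desingularizing function of $G$ at $\ub$ satisfying \eqref{sqrt}, and let $\nu$ be any solution of \eqref{worst}. There are $c\in(0,1)$, independent of $\nu$, and $C>0$ such that
\begin{equation}\label{rate}
\|u(t)-\ub\|\le C\,\nu(ct)\qquad\text{for all }t\ge0.
\end{equation}
Equivalently, with $K=c^{-1/2}$, one has $\|u(t)-\ub\|=O(\widetilde\nu(t))$ for every solution $\widetilde\nu$ of the worst-case equation of the desingularizing function $K\vphi$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{tail}, $v$ and $v'=-\gamma v-g$ are square integrable, so $v(t)\to0$. Hence $G(\ub)=E_\infty$, and we may assume that this value is $0$. If $z$ vanishes at some time, then $u$ rests at a critical point from that time on and there is nothing to prove. So let $z>0$.

Let $\vphi$ be any function that desingularizes $G$ at $\ub$, on $B=B(\ub,\eta)$ say, and satisfies \eqref{sqrt}. Such functions exist, as noted after \eqref{sqrt}, and we may take $\beta\le1$. Since $z$ decreases to $0$, there is $t_0\ge0$ such that \eqref{sqrt} applies to $s=z(t)$ for all $t\ge t_0$. For these times put $y=\vphi(z)$, which also decreases to $0$.

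\medskip\noindent
\textbf{Step 1: the differential inequality.} Let $t\ge t_0$ be such that $u(t)\in B$. By \eqref{z}, we have $z\le G(u)$ or $z\le\|v\|^2$ at time $t$. In the first case, concavity and \eqref{KL} give $\vphi'(z)\|g\|\ge\vphi'(G(u))\|g\|\ge1$. In the second, \eqref{sqrt} gives $\vphi'(z)\|v\|\ge\beta$. In both cases $\vphi'(z)p\ge\beta$, that is, $p\ge\beta\psi'(y)$. Since $z'=-\kappa p^2$, we obtain
\begin{equation}\label{key}
-y'=\kappa\,\vphi'(z)\,p^2\ \ge\ \kappa\beta\,p\ \ge\ \kappa\beta^2\,\psi'(y).
\end{equation}

\noindent
\textbf{Step 2: the length.} As $\ub$ is a cluster point, there is $T\ge t_0$ with $\|u(T)-\ub\|+y(T)/(\kappa\beta)<\eta$. While $u$ remains in $B$, the first inequality in \eqref{key} bounds the length traveled after time $T$ by $y(T)/(\kappa\beta)$. So $u$ never reaches $\partial B$ after time $T$, and \eqref{key} holds on $[T,\infty)$. Integrating it,
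\begin{equation}\label{length}
\int_t^\infty p\le\frac{y(t)}{\kappa\beta}\qquad\text{for all }t\ge T.
\end{equation}
Thus $u'$, $g$ and $u''=-\gamma u'-g$ are integrable. In particular $u$ converges, necessarily to $\ub$, and $\nabla G(\ub)=\lim g=0$. This proves $(i)$.

\medskip\noindent
\textbf{Step 3: the rate.} Increase $T$ so that $y(T)\le\nu(0)$. The function $w(t)=\nu(\kappa\beta^2(t-T))$ solves $-w'=\kappa\beta^2\psi'(w)$. Since $\psi'$ is nondecreasing, \eqref{key} shows that $(y-w)'\le0$ wherever $y>w$. Hence $y\le w$ on $[T,\infty)$. With $c=\kappa\beta^2/2<1$, we deduce from \eqref{length} that
\[
\|u(t)-\ub\|\le\frac{w(t)}{\kappa\beta}\le\frac{\nu(ct)}{\kappa\beta}\qquad\text{for all }t\ge2T.
\]
As $\nu$ is positive and continuous, a larger constant covers $[0,2T]$. This proves \eqref{rate}. Finally, the inverse of $K\vphi$ is $\psi(\cdot/K)$, so the solutions of its worst-case equation are exactly the functions $\widetilde\nu(t)=K\nu(t/K^2)=K\nu(ct)$.
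\end{proof}

\begin{rmk}[\textbf{Normalization of the desingularizing function}]\label{norm}
In \cite[Theorem 4.1]{BBJ} the rate is written as $\|u(t)-\ub\|\le C\nu(t)$, for ``the'' desingularizing function of $G$. Theorem~\ref{main}$(ii)$ gives exactly this estimate, for a suitable constant multiple of any given $\vphi$. The proof in \cite{BBJ} gives the same, since it relies on Theorem 3.7 of that paper, where time is rescaled.

The multiple, or equivalently the factor $c$ in \eqref{rate}, cannot be omitted. Take $N=1$, $G(x)=x^2/2$ and $\gamma=5/2$. Then $\vphi(s)=\sqrt{2s}$ desingularizes $G$ at $0$ and yields $\nu(t)=\nu(0)e^{-t}$, whereas $u(t)=e^{-t/2}$ solves \eqref{eq}.
\end{rmk}

\section{Consequences}\label{S:cons}

Throughout this section $u$ is a bounded solution of \eqref{eq}. We use two classical results, which are needed only here.
\begin{itemize}
\item[--] A real-analytic function is desingularized at each point by $\vphi(s)=As^\theta$, for some $A>0$ and $\theta\in(0,\frac12]$ depending on the point \cite{Lo63}.
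\item[--] A $C^1$ function on $\R^N$ that is definable in an o-minimal structure on the real field is a KL function \cite{Ku}; see \cite{ABRS} for the form with $\vphi$ concave.
\end{itemize}

\begin{cor}[\textbf{Real-analytic potentials \cite{HJ98,HJ01}}]
If $G$ is real-analytic, then $(u,u')$ has finite length and $u$ converges to a critical point $\ub$. Let $\theta$ be an exponent as above at $\ub$. If $\theta<\frac12$, then $\|u(t)-\ub\|=O(t^{-\theta/(1-2\theta)})$. If $\theta=\frac12$, the convergence is exponential.
\end{cor}

\begin{proof}
The function $As^\theta$ satisfies \eqref{sqrt}, and \eqref{worst} becomes $\nu'=-A_1\nu^{(1-\theta)/\theta}$ with $A_1>0$. Solve this equation and apply Theorem~\ref{main}.
\end{proof}

\begin{cor}[\textbf{Definable potentials and general KL potentials}]\label{cordef}
Let $G\in C^{1,1}_\loc$ be a KL function, for instance a definable one. Then $(u,u')$ has finite length and $u$ converges to a critical point $\ub$. If $G$ is constant near $\ub$, then $\|u(t)-\ub\|=O(e^{-\gamma t})$. Otherwise \eqref{rate} holds for every desingularizing function of $G$ at $\ub$.
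\end{cor}

\begin{proof}
Convergence and finite length follow from Theorem~\ref{main}$(i)$. If $G$ is constant near $\ub$, then $u''+\gamma u'=0$ for large $t$. Otherwise every desingularizing function at $\ub$ satisfies \eqref{sqrt} by Proposition~\ref{lower}, and Theorem~\ref{main}$(ii)$ applies.
\end{proof}

\end{document}
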